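# The sharp integrability threshold for splitting of Sobolev maps on products of Euclidean spaces and Carnot groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleiner, Müller, Székelyhidi and Xie proved that a $W^{1,2}$ map on a product domain in $\mathbb R^n\times\mathbb R^n$, $n\ge2$, is split if its differential is split and invertible almost everywhere. We prove this under a weaker integrability hypothesis, for any number of factors, and for arbitrary Carnot groups other than $\mathbb R$. For Euclidean spaces, Heisenberg groups and free Carnot groups the hypothesis is optimal: a rearrangement-invariant condition on the differential forces splitting exactly when it excludes some weak-$L^2$ function. In particular, for the square of the first Heisenberg group splitting holds in $W^{1,p}$ if and only if $p\ge2$. The range $1\le p<3$ was open.

## 1. Introduction

Let $G_1,\dots,G_k,H_1,\dots,H_k$ be Carnot groups. Euclidean spaces are the Carnot groups of step one. Let $U=U_1\times\dots\times U_k$, with $U_i\subset G_i$ open and connected. A map $f:U\to\prod H_j$ is *split* if, for some permutation $\sigma$, each component $f_j$ agrees a.e. with a function of $x_{\sigma(j)}$ alone.

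We write $V_G$ for the first layer of $G$, and $Df$ for the approximate Pansu differential, restricted to the first layer. In the Euclidean case $Df=\nabla f$. The question is whether $f$ must be split when $Df$ is a.e. a split isomorphism. If the factors are nonabelian and indecomposable, every graded isomorphism is split [KMX1], so the hypothesis just says that $Df$ is an isomorphism.

### Previously known results

* On $\mathbb R^n\times\mathbb R^n$, $n\ge2$, the answer is yes for $f\in W^{1,2}_{\rm loc}$. This is the main theorem of [KMSX2] (Theorem 1.2). For $n=1$ that paper gives bi-Lipschitz counterexamples.
* On $\mathbb R^n\times\mathbb R^n$ there are Hölder continuous counterexamples with $\det\nabla f=1$ and $\nabla f$ in the weak space $L^{2,\infty}$ [KMSX1].
* For nonabelian indecomposable factors, the answer is yes in $W^{1,p}_{\rm loc}$ if $p\ge\nu_i-1$ for every factor $G_i$ that occurs more than once. Here $\nu_i$ is the homogeneous dimension. For the Heisenberg groups $\mathbb H_m$ with $m\ge2$, and for the complex Heisenberg groups, $p\ge2$ suffices [KMX2, §6].

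For $\mathbb H_1\times\mathbb H_1$ this gives $p\ge3$. Kleiner, Müller and Xie [KMX2, §1] ask for the threshold exponent in this case, and whether counterexamples exist even for $p=1$. The case $p<3$ is again stated as open in [KMSX2, §1].

### New results

For a measurable function $g\ge0$ put
$$\mathcal T_A(g)=\liminf_{t\to\infty}\ t\int_{A\cap\{g>t\}}g .$$
This quantity vanishes for $g\in L^2(A)$ and is finite for $g\in L^{2,\infty}(A)$.

**Theorem A.** *Let $H$ be a Carnot group and $f\in W^{1,1}_{\rm loc}(U;H)$. Suppose that at a.e. point $Df$ has rank at least two and vanishes on all but one of the spaces $V_{G_i}$. Assume one of the following:*

*(a) $\mathcal T_A(|Df|)=0$ for every compact $A\subset U$;*

*(b) $\mathcal T_A(|Df|)<\infty$ for every compact $A\subset U$, $f$ is continuous, and the Lie bracket is injective on $\Lambda^2V_H$.*

*Then $f$ agrees a.e. with a function of a single variable $x_i$.*

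Applying this to each component gives the following.

**Corollary B.** *Suppose that no $H_j$ is $\mathbb R$, and that $f\in W^{1,1}_{\rm loc}(U;\prod H_j)$ has a split isomorphism as its differential a.e. If (a) holds, in particular if $f\in W^{1,2}_{\rm loc}$, then $f$ is split. If every $H_j$ is a nonabelian free Carnot group, such as $\mathbb H_1$, it suffices that $f$ be continuous with $|Df|\in L^{2,\infty}_{\rm loc}$.*

For the converse, call $G$ *admissible* if its graded automorphisms act irreducibly on $V_G$ and their closure in $\operatorname{End}(V_G)$ contains a map of rank one. Euclidean spaces and free Carnot groups are admissible, since their automorphisms give all of $GL(V_G)$. So is $\mathbb H_m$: its automorphisms include $Sp(2m,\mathbb R)$ and the maps $\varepsilon\operatorname{diag}(\varepsilon^{-1},\varepsilon,1,\dots,1)$.

**Theorem C.** *Let $G$ be admissible, let $U\subset G\times G$ be open and nonempty, and let $\omega(t)\to\infty$ as $t\to\infty$. There are maps $f,\tilde f\in\bigcap_{p<2}W^{1,p}_{\rm loc}(G\times G;G\times G)$ whose differentials are a.e. split automorphisms, which equal the identity outside a compact subset of $U$, and which equal $(x,y)\mapsto(y,x)$ on a ball in $U$. Moreover:*

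1. *$|Df|\in L^{2,\infty}_{\rm loc}$;*
2. *$\tilde f$ is continuous, and $|\{|D\tilde f|>t\}|\le\omega(t)t^{-2}$ for all large $t$.*

**Corollary D.** *Let $G\ne\mathbb R$ be admissible, and let $U=U_1\times U_2\subset G\times G$ be a bounded product domain. Let $\mathbb X$ be a rearrangement-invariant Banach function space on $U$. The following are equivalent:*

* *every $f\in W^{1,1}_{\rm loc}(U;G\times G)$ with $|Df|\in\mathbb X$, whose differential is a.e. a split automorphism, is split;*
* *$L^{2,\infty}(U)\not\subset\mathbb X$.*

Thus splitting holds for $L^p$ iff $p\ge2$, and for $L^{2,q}$ iff $q<\infty$. It holds for an Orlicz space $L^\Phi$ iff $\int_1^\infty\Phi(t)t^{-3}\,dt=\infty$, for example for $L^2/\log L$.

For $\mathbb H_1$, Corollary B shows that no counterexample is both continuous and of class weak $L^2$. Hence $\omega$ cannot be removed from Theorem C(2). This differs from the Euclidean case, where the examples of [KMSX1] have both properties. Theorem C is new only for nonabelian $G$. We do not claim that the exponent $2$ is sharp for groups that are not admissible.

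### Methods and credit

Theorem A is proved by restricting $f$ to horizontal cylinders over small commutator loops and shrinking the loops. Only two-dimensional calculus is needed, whatever the groups. Shrinking line integrals is in the spirit of the blow-up method of Magnani, Malý and Mongodi [MMM]. Conditions like (a) are familiar from the theory of Jacobians below the natural exponent [IS, KZ].

Theorem C follows the outline of [KMSX1]: reduce to rank one, then correct with a small error. We replace the staircase laminates used there by a Whitney-type extension through a graph, using an averaging argument of Federer–Fleming type. Zimmerman [Z] proved related extension theorems for Euclidean domains, with no constraint on the differential.

## 2. Conventions

A Carnot group $G$ carries a left-invariant geodesic Carnot–Carathéodory metric $d$, dilations $\delta_r$, and a bi-invariant Haar measure with $|B(x,r)|=cr^\nu$. In particular spheres are null and Vitali's covering theorem holds. The abelianization $\pi:G\to V_G$ is a $1$-Lipschitz homomorphism. Elements of $V_G$ are also regarded as left-invariant vector fields.

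We use the following standard facts.

**(F1)** A graded homomorphism is determined by its restriction to the first layer, and we identify the two. Its Lipschitz constant is the operator norm of that restriction. Convergence of the restrictions implies locally uniform convergence.

**(F2)** On bounded subsets of a group of step $n$, we have $d(y,y')\le C|\log y-\log y'|^{1/n}$.

**(F3)** Given a basis $(e_j)$ of $V_H$, any $y,y'\in H$ can be joined by finitely many segments $t\mapsto y''\exp(\pm te_j)$ of total length at most $Cd(y,y')$. See the proof of [FS, Lemma 1.40].

A measurable map $f$ into $H$ is in $W^{1,p}_{\rm loc}$ if there is $g\in L^p_{\rm loc}$ such that, for every $1$-Lipschitz $\varphi:H\to\mathbb R$, the function $\varphi\circ f$ is in $L^p_{\rm loc}$ and has distributional horizontal gradient bounded by $g$.

**(F4)** Lipschitz functions are Pansu differentiable a.e. [P]. Maps in $W^{1,1}_{\rm loc}$ are approximately Pansu differentiable a.e. (Vodopyanov; see [KMX2, §2.3 and Appendix A]). Consequently, for horizontal $X$ and $1$-Lipschitz $\varphi$,
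$$Df\,X=X(\pi\circ f),\qquad |X(\varphi\circ f)|\le|Df\,X|\quad\text{a.e.},$$
and the chain rule holds for $\varphi\in C_c^\infty(H)$.

**(F5)** Suppose a locally integrable function on $U_1\times U_2$ is annihilated, as a distribution, by $V_{G_2}$. Then it is annihilated by all brackets of these fields. If $U_2$ is connected, it is therefore independent of the second variable.

## 3. Proof of Theorem A

### 3.1. A two-dimensional lemma

**Lemma 3.1.** *Let $Q\subset\mathbb R^2$ be a square, and let $v\in W^{1,1}(Q;\mathbb R^m)$ satisfy $\operatorname{rank}\nabla v\le1$ a.e. Assume either*

*(a) $\mathcal T_Q(|\nabla v|)=0$, or*

*(b) $\mathcal T_Q(|\nabla v|)<\infty$, $v\in C(\overline Q)$, and all the forms $v_a\,dv_b$ are weakly closed.*

*Then $v^*\alpha$ is weakly closed for every smooth $1$-form $\alpha$ whose coefficients and their first derivatives are bounded.*

*Proof.* We use Lipschitz truncation [FJM, Proposition A.1]. For each $t>0$ there is a $Ct$-Lipschitz map $v^t$ such that the set $E_t=\{v^t\ne v\}$ satisfies
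$$|E_t|\le\frac Ct\int_{\{|\nabla v|>t\}}|\nabla v|.$$
Let $t\to\infty$ along a sequence realizing the lower limit. Then $t^2|E_t|$ tends to zero in case (a) and is bounded in case (b).

We have $\nabla v^t=\nabla v$ a.e. off $E_t$, and $t|E_t|\to0$. Hence $(v^t)^*\alpha\to v^*\alpha$ in $L^1$. The forms $J^t_{ab}=dv^t_a\wedge dv^t_b$ vanish a.e. off $E_t$, so $\|J^t_{ab}\|_{L^1}\le Ct^2|E_t|$. If $\beta_{ab}$ are the coefficients of $d\alpha$, then
$$d\big((v^t)^*\alpha\big)=\sum_{a<b}\beta_{ab}(v^t)J^t_{ab}. \tag{3.1}$$
In case (a) this tends to zero in $L^1$, and we are done.

In case (b), consider
$$v_a^-(x)=\inf_{x'}\big(v_a(x')+t|x-x'|\big),\qquad v_a^+(x)=\sup_{x'}\big(v_a(x')-t|x-x'|\big).$$
These functions are $t$-Lipschitz, satisfy $v_a^-\le v_a\le v_a^+$, and converge uniformly to $v_a$. Replace $v_a^t$ by $\max\{v_a^-,\min\{v_a^t,v_a^+\}\}$. This does not enlarge $E_t$, so the preceding statements still hold, and now $v^t\to v$ uniformly.

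Then $J^t_{ab}=d(v_a^t\,dv_b^t)\to d(v_a\,dv_b)=0$ in distributions. By the $L^1$ bound, the convergence also holds against continuous test functions of compact support. Since $\beta_{ab}(v^t)\to\beta_{ab}(v)$ uniformly, (3.1) tends to zero in distributions. ∎

### 3.2. Commutator loops

Fix $\zeta\in\mathbb R^m$. For an absolutely continuous curve $c$ in $\mathbb R^m$ put
$$\mathcal F_\zeta(c)=\int e^{i\zeta\cdot c(s)}c'(s)\,ds\in\mathbb C^m .$$
This is additive under concatenation and changes sign under reversal. Translating $c$ by $p$ multiplies it by $e^{i\zeta\cdot p}$. Hence $|\mathcal F_\zeta(c)|$ depends only on $c'$, and it is continuous in $c'\in L^1$.

Define words in two letters $a,b$ by
$$\mathsf w_0=b,\qquad \mathsf w_n=a\,\mathsf w_{n-1}\,a^{-1}\,\mathsf w_{n-1}^{-1}.$$
For $p,q\in\mathbb R^m$, let $c_n^{p,q}$ be the polygonal path from $0$ spelled by $\mathsf w_n$. Each letter takes unit time, $a^{\pm1}$ is the step $\pm p$, and $b^{\pm1}$ is the step $\pm q$. The path is closed for $n\ge1$.

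Put $\mathrm e(t)=\int_0^1e^{its}\,ds$. Summing over the four sides of the parallelogram $c_1^{p,q}$ gives
$$\mathcal F_\zeta(c_1^{p,q})=i\,\mathrm e(\zeta\cdot p)\,\mathrm e(\zeta\cdot q)\,\big[(\zeta\cdot p)q-(\zeta\cdot q)p\big].$$
For $n\ge2$ the two new segments cancel, so
$$\mathcal F_\zeta(c_n^{p,q})=(e^{i\zeta\cdot p}-1)\,\mathcal F_\zeta(c_{n-1}^{p,q}).$$
These expressions vanish if $p\wedge q=0$. If $p\wedge q\neq0$, they are nonzero for every small $\zeta$ with $\zeta\cdot p\ne0$. Thus for each $n\ge1$,
$$p\wedge q\ne0\iff \mathcal F_\zeta(c_n^{p,q})\ne0\ \text{ for some }\zeta\in\mathbb Q^m. \tag{3.2}$$

### 3.3. Two factors

**Proposition 3.2.** *Let $U=U_1\times U_2$, and let $f\in W^{1,1}_{\rm loc}(U;H)$ satisfy (a) or (b) of Theorem A. Put $u=\pi\circ f$, with values in $V_H\cong\mathbb R^m$. Suppose that $Xu\wedge Yu=0$ a.e. for all $X\in V_{G_1}$ and $Y\in V_{G_2}$. Then the set where $Df|_{V_{G_1}}$ has rank at least two equals $E\times U_2$ up to a null set, for some measurable $E\subset U_1$.*

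*Proof.* Let $n$ be the step of $G_1$. Fix $X,X'\in V_{G_1}$ and $\zeta\in\mathbb R^m$. By (3.2) it suffices to prove that
$$N(z)=\big|\mathcal F_\zeta\big(c_n^{Xu(z),\,X'u(z)}\big)\big|$$
is independent of the second variable. It is enough to do so on each product $U'\Subset U$ of connected open sets. We fix Borel representatives of $u$ and its derivatives, with $u$ continuous in case (b).

Let $\ell$ be the number of letters of $\mathsf w_n$. Substituting $X,X'$ for $a,b$ gives a step function $\eta:[0,\ell]\to\{\pm X,\pm X'\}$. Let $\gamma$ be the horizontal path in $G_1$ that starts at the identity and has velocity $\eta$. Its endpoint is a group commutator of weight $n+1$, so $\gamma$ is closed. Write $\gamma_r=\delta_r\gamma$. For small $r$, the function
$$I_r(z)=\int_0^\ell e^{\,i\zeta\cdot u(z\gamma_r(s))/r}\,(\eta(s)u)(z\gamma_r(s))\,ds$$
is defined a.e. and integrable on a neighbourhood of $\overline{U'}$.

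*Step 1: slicing.* Fix $Y\in V_{G_2}$. Put
$$\Sigma=(\mathbb R/\ell\mathbb Z)\times(-\varepsilon,\varepsilon),\qquad P(s,\sigma)=\gamma_r(s)\exp(\sigma Y).$$
For small $r$ and $\varepsilon$, the set $U'P(\Sigma)$ lies in a compact set $A\subset U$. By right invariance of the measure, every Borel function $g\ge0$ satisfies
$$\int_{U'}\int_\Sigma g(zP(s,\sigma))\,ds\,d\sigma\,dz\le|\Sigma|\int_Ag. \tag{3.3}$$

Approximate $u$ near $A$ by smooth maps, with summable errors in the horizontal $W^{1,1}$ norm, and apply (3.3) to the errors. Since $G_1$ and $G_2$ commute, we find for a.e. $z\in U'$ that $v=u(zP)$ lies in $W^{1,1}(\Sigma)$, with
$$\partial_sv=r\,(\eta(s)u)(zP),\qquad \partial_\sigma v=(Yu)(zP).$$
By (3.3) and the hypothesis, for a.e. $z$ we have $\operatorname{rank}\nabla v\le1$ a.e. on $\Sigma$.

Next apply (3.3) to $t|Df|\mathbf 1_{\{|Df|>t\}}$ and use Fatou's lemma. Since $|\nabla v|\le C|Df|(zP)$, for a.e. $z$ the number $\mathcal T_\Sigma(|\nabla v|)$ is zero in case (a) and finite in case (b).

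In case (b) we must also check that $v_a\,dv_b$ is closed. In exponential coordinates, the first- and second-layer components $y,y^{(2)}$ of a horizontal curve in $H$ satisfy $\dot y^{(2)}=\frac12[y,\dot y]$. The bracket is injective on $\Lambda^2V_H$, so some linear function of $y^{(2)}$ has derivative $\frac12(y_a\dot y_b-y_b\dot y_a)$. Adding $\frac12y_ay_b$ gives a smooth function $\vartheta_{ab}$ on $H$ with $d\vartheta_{ab}=y_a\,dy_b$ on horizontal vectors.

As $f$ is locally bounded, (F4) gives $T(\vartheta_{ab}\circ f)=u_a\,Tu_b$ for every horizontal field $T$. Slicing as above, $v_a\,dv_b=d\big(\vartheta_{ab}\circ f(zP)\big)$ is exact for a.e. $z$.

*Step 2: $I_r$ is independent of the second variable.* By Lemma 3.1, for a.e. $z\in U'$ the $\mathbb C^m$-valued form $r^{-1}e^{i\zeta\cdot v/r}\,dv$ is weakly closed on the cylinder $\Sigma$. Test with functions of $\sigma$ alone. It follows that the integral of this form over the circle at height $\sigma$ is a.e. constant in $\sigma$. That integral is $I_r(z\exp\sigma Y)$.

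Hence, for $\varphi\in C_c^\infty(U')$, the function
$$\sigma\mapsto\int I_r(z)\,\varphi(z\exp(-\sigma Y))\,dz$$
is constant near $0$. Thus $YI_r=0$ in $U'$. Since $Y$ was arbitrary, (F5) applies.

*Step 3: shrinking the loop.* By the same slicing argument, for a.e. $z\in U'$ the curve $s\mapsto u(z\gamma_r(s))/r$ has an absolutely continuous representative $c_{r,z}$. It satisfies
$$c_{r,z}'(s)=(\eta(s)u)(z\gamma_r(s)),\qquad I_r(z)=\mathcal F_\zeta(c_{r,z}).$$
Right translations are continuous in $L^1$, so
$$\int_{U'}\int_0^\ell|c'_{r,z}(s)-(\eta(s)u)(z)|\,ds\,dz\to0\qquad(r\to0).$$
The function $s\mapsto(\eta(s)u)(z)$ is the derivative of $c_n^{Xu(z),X'u(z)}$. Hence $|I_r|\to N$ a.e. along a sequence $r\to0$. By Step 2, $N$ is independent of the second variable. ∎

*Proof of Theorem A.* Let $S_i$ be the set where $Df|_{V_{G_i}}$ has rank at least two. These sets partition $U$ up to a null set. Apply Proposition 3.2 to $G_i$ and the product of the remaining factors. It gives $S_i=\{x\in U:x_i\in E_i\}$ up to a null set.

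If two of the sets $E_i$ had positive measure, the corresponding sets $S_i$ would overlap in positive measure. So one $S_i$ has full measure, and $Df$ vanishes a.e. on $V_{G_l}$ for all $l\ne i$. By (F4) and (F5), each function $d(f(\cdot),y)$ depends only on $x_i$. Letting $y$ run through a countable dense subset of $H$ finishes the proof. ∎

## 4. Extensions with prescribed differentials

In Sections 4 and 5, $G$ and $H$ are arbitrary Carnot groups, and $K$ is a set of graded homomorphisms $G\to H$ with the following property.

**(K)** There are bases $(e_j)$ of $V_H$ and $(\xi_i)$ of $V_G^*$ such that $\mu\,e_j\otimes\xi_i\in\overline K$ for all $i,j$ and all $\mu\in\mathbb R$.

A map $x\mapsto y\,\Phi(x)$ with $y\in H$ and $\Phi\in K$ is called *$K$-affine*. Constants $C,C_0,C_1,\dots$ depend only on $G$, $H$ and the two bases. Lipschitz bounds $L$ are always positive.

### 4.1. Controlled maps

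Say that $f:D\to H$ is *controlled by* $\Lambda:D\to(0,\infty)$ if
$$d(f(x),f(x'))\le\max\{\Lambda(x),\Lambda(x')\}\,d(x,x')\qquad(x,x'\in D).$$
This is a version of Hajłasz's pointwise inequality. We need two observations.

**Sobolev regularity.** *If $D$ has full measure in $G$ and $\Lambda\in L^p_{\rm loc}$, then $f\in W^{1,p}_{\rm loc}$ and $|Df|\le\Lambda$ a.e.*

To see this, let $u=\varphi\circ f$ with $\varphi$ $1$-Lipschitz, and fix $x_0\in D$. For integers $t\ge\Lambda(x_0)$, let $u_t$ be a $t$-Lipschitz extension of $u|_{\{\Lambda\le t\}}$. By locality of horizontal gradients, $|\nabla u_t|\le\Lambda$ a.e. Also
$$|u_t(x)-u(x_0)|\le\max\{\Lambda(x),\Lambda(x_0)\}\,d(x,x_0).$$
At a.e. point, both $u_t$ and $\nabla u_t$ are eventually independent of $t$. Dominated convergence and (F4) give the claim.

**Gluing.** *Let $f$ be controlled by $\Lambda$ on $D$. Let $O_n$ be pairwise disjoint open sets, disjoint from $D$, with $\partial O_n\subset D$. Extend $f$ and $\Lambda$ to sets $D_n\subset O_n$. Suppose that $f$ is controlled by $\Lambda$ on each $D_n\cup\partial O_n$, and that $\sup_{\partial O_n}\Lambda\le\inf_{D_n}\Lambda$. Then $f$ is controlled by $\Lambda$ on $D\cup\bigcup D_n$.*

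Indeed, let $x\in D_n$ and $x'\in D_{n'}$ with $n\ne n'$. Cut a geodesic from $x$ to $x'$ where it first leaves $O_n$ and where it last enters $O_{n'}$, and add the three estimates. If $x'\in D$, one cut suffices.

The aim of this section is the following result.

**Proposition 4.1.** *Let $Z\subset G$ be closed, with $\Omega=G\setminus Z$ bounded and nonempty, and let $h:Z\to H$ be $L$-Lipschitz. There are a Borel set $D\supset Z$ of full measure, an extension $f:D\to H$ of $h$, and a Borel function $\Lambda:D\to[L,\infty)$ equal to $L$ on $Z$, such that:*

1. *$f$ is controlled by $\Lambda$, and $|\Omega\cap\{\Lambda>t\}|\le CL^2|\Omega|t^{-2}$ for all $t>0$;*
2. *a.e. point of $\Omega$ has a neighbourhood on which $f$ is $K$-affine;*
3. *$d(f(x),h(z))\le CL\,d(x,z)$ for $x\in D$ and $z\in Z$.*

### 4.2. Whitney balls

A *hole* is a triple $(\Omega,h,L)$, where $\Omega\subset G$ is bounded, open and nonempty, and $h:\partial\Omega\to H$ is $L$-Lipschitz. Put $d_\Omega(x)=\operatorname{dist}(x,\partial\Omega)$.

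The $5r$-covering lemma gives points $x_i\in\Omega$, $i\in\mathbb N$, with radii $r_i=d_\Omega(x_i)/10$, such that the balls $B(x_i,r_i)$ cover $\Omega$ and the balls $B(x_i,r_i/5)$ are disjoint. We then relabel so that **every ball is listed twice**.

On $B(x_i,2r_i)$ we have $8r_i\le d_\Omega\le12r_i$. By volume comparison, each ball $B(x_i,2r_i)$ meets $B(x_j,2r_j)$ for at most $N=N(G)$ indices $j$. Put
$$\phi_i=(2r_i-d(\cdot,x_i))_+,\qquad y_i=h(z_i),$$
where $z_i\in\partial\Omega$ is a point nearest to $x_i$. If $\phi_i(x)>0$, then $d(z_i,x)\le12r_i\le\frac32d_\Omega(x)$. Therefore
$$d(y_i,h(z))\le3L\,d(x,z)\qquad\text{if }\phi_i(x)>0,\ z\in\partial\Omega. \tag{4.1}$$

### 4.3. Extension through a graph

A *polygon* is a continuous map $c:\mathbb R\to H$ which has the form $t\mapsto y\exp(t\mu e_j)$ on each of finitely many intervals covering $\mathbb R$.

For $\lambda>0$, call a map $F$ *$\lambda$-elementary at $x$* if $F=c\circ w$ near $x$, where for some $\kappa>0$:

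* $w$ is a real $\kappa$-Lipschitz function, Pansu differentiable at $x$;
* $c$ is a $(\lambda/\kappa)$-Lipschitz polygon.

**Lemma 4.2.** *There is $C_0\ge1$ with the following property. For every hole there are an open set $W\subset\Omega$ of full measure, a continuous function $\tau:W\to[1,\infty)$, and a map $F:W\to H$ such that:*

1. *$|\{\tau>t\}|\le C|\Omega|t^{-2}$ for all $t>0$;*
2. *for $x,x'\in W$ and $z\in\partial\Omega$,*
$$d(F(x),h(z))\le C_0L\,d(x,z),\qquad d(F(x),F(x'))\le C_0L\,\tau(x)\,d(x,x');$$
3. *$F$ is $C_0L\tau(x)$-elementary at a.e. $x\in W$.*

*Proof.* For numbers $a_i\in[1,2]$ to be chosen, put $\psi_i=a_i\phi_i$. Let $m_1\ge m_2\ge m_3$ be the three largest of the values $\psi_i(x)$, counted with multiplicity. These are $2$-Lipschitz functions of $x$. On $\Omega$ we have $d_\Omega/12\le m_2\le m_1\le d_\Omega/2$. Define
$$W=\{x\in\Omega:m_2>m_3\},\qquad g=m_1-m_3,\qquad \tau=d_\Omega/g .$$

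*Choice of the $a_i$.* For an ordered triple $T=(i,j,k)$ of distinct indices, let
$$A_T=\{x\in\Omega:\ \phi_i,\phi_j,\phi_k\ge d_\Omega/48\}.$$
We consider only triples with $|A_T|>0$. Each index belongs to at most $N'=3N^2$ of them, and $\sum_T|A_T|\le N^3|\Omega|$.

Let $\mu_T$ be the push-forward of Haar measure on $A_T$ under the map $(\phi_i/\phi_j,\phi_i/\phi_k)$. Put
$$b_T=(a_j/a_i,\,a_k/a_i),\qquad M_T=\sup_{\sigma>0}\ \sigma^{-2}\mu_T\big(b_T+(-\sigma,\sigma)^2\big).$$

Suppose that $\tau(x)>t\ge24$, and let $i,j,k$ index the three largest values at $x$. Then $m_3(x)\ge d_\Omega(x)/24$, so $x\in A_T$. Moreover
$$\Big|\frac{\phi_i(x)}{\phi_j(x)}-\frac{a_j}{a_i}\Big|=\frac{|\psi_i(x)-\psi_j(x)|}{a_i\phi_j(x)}<\frac{48}t,$$
and likewise for $k$. Hence
$$|\{\tau>t\}|\le(48/t)^2\sum_TM_T\qquad(t\ge24). \tag{4.2}$$

Regard the $a_i$ as independent uniform random variables. The law of $b_T$ has density at most $4$. By the weak $(1,1)$ maximal inequality in $\mathbb R^2$, the event $\mathcal B_T=\{M_T>R|A_T|\}$ has probability at most $C/R$. Fix $R$ so large that this is less than $(2N')^{-3}$.

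Now choose $a_1,a_2,\dots$ successively. Let $T$ contain the index $n$. By Markov's inequality, the values of $a_n$ that multiply the conditional probability of $\mathcal B_T$ by more than $2N'$ form a set of measure at most $1/(2N')$. Avoid these sets, of which there are at most $N'$. Also avoid the countably many values of $a_n$ for which $|\{\psi_n=\psi_i>0\}|>0$ for some $i<n$.

Each event $\mathcal B_T$ depends on three variables. Once they are fixed, its conditional probability is less than $1$, so it does not occur. Thus $M_T\le R|A_T|$ for all $T$, and (4.2) gives (1); for $t<24$ the bound is trivial. Positive values of the $\psi_i$ are a.e. distinct, so $W$ has full measure.

*Definition of $F$.* On $W$ put
$$w_i=\frac{(\psi_i-m_3)_+}{m_1+m_2-2m_3}.$$
At each point exactly two of the $w_i$ are positive, and they sum to $1$. The numerator is $4$-Lipschitz. The denominator is $8$-Lipschitz and at least $g$. Hence
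$$|w_i(x)-w_i(x')|\le12\,d(x,x')/g(x). \tag{4.3}$$

By (F3), for $i\ne j$ choose polygons $c_{ij}$ with
$$c_{ij}(0)=y_i,\quad c_{ij}(1)=y_j,\quad c_{ji}(t)=c_{ij}(1-t),\quad \operatorname{Lip}c_{ij}\le Cd(y_i,y_j).$$
If $w_i(x),w_j(x)>0$, set $F(x)=c_{ij}(w_j(x))$. This is symmetric in $i$ and $j$. By (4.1), $\operatorname{Lip}c_{ij}\le CL\,d_\Omega(x)$, and the first estimate in (2) follows. The pair $\{i,j\}$ is locally constant on $W$, so (4.3) and Pansu's theorem give (3).

It remains to prove the second estimate in (2). Suppose first that $d(x,x')\ge g(x)/8$. Apply the first estimate at both points, with $z$ nearest to $x$. This gives
$$d(F(x),F(x'))\le CL\big(d_\Omega(x)+d(x,x')\big)\le CL\,\tau(x)\,d(x,x').$$

Now suppose that $d(x,x')<g(x)/8$, and choose $i$ with $\psi_i(x)=m_1(x)$. Then $\psi_i(x')>m_3(x')$. So for some $j,j'$,
$$F(x)=c_{ij}(w_j(x)),\qquad F(x')=c_{ij'}(w_{j'}(x')).$$
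Both polygons are $CL\,d_\Omega(x)$-Lipschitz. If $j=j'$, use (4.3). If $j\neq j'$, then $w_j(x')=w_{j'}(x)=0$; compare both values with $y_i$ and use (4.3) twice. ∎

### 4.4. Correction on a small ball

**Lemma 4.3.** *There is $C_1\ge2$ with the following property. Let $F$ be $\lambda$-elementary at $x$, and let $\varepsilon\in(0,1)$. For all sufficiently small $r$, the open ball $B=B(x,r)$ contains a finite union $Q$ of disjoint closed balls with $|B\setminus Q|\le\varepsilon|B|$, and there is a $C_1\lambda$-Lipschitz map $\partial B\cup Q\to H$ which equals $F$ on $\partial B$ and is $K$-affine on each ball of $Q$.*

*Proof.* Write $F=c\circ w$ as in the definition. Choose $\theta\in(0,1)$ with $(1-\theta)^\nu>1-\varepsilon$. By differentiability, there is a $\kappa$-Lipschitz affine function $q$ on $V_G$ such that $|w-q\circ\pi|\le\theta\kappa r$ on $\overline B$ for small $r$.

Rescale the $\xi_i$ so that $\|v\|:=\max_i|\xi_i(v)|\ge|v|$. For a finite set $S\subset V_G$ put
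$$\tilde q(v)=\min_{v'\in S}\big(q(v')+\kappa\|v-v'\|\big).$$
Take $S$ so dense in $\pi(\overline B)$ that $q\le\tilde q\le q+\theta\kappa r$ there. Then $\tilde F=c\circ\tilde q\circ\pi$ is $C\lambda$-Lipschitz, and $d(\tilde F,F)\le2\theta\lambda r$ on $\overline B$.

Off finitely many hyperplanes, $\tilde q$ is locally of the form $\text{const}\pm\kappa\xi_i$ and avoids the break points of $c$. So off a closed null set, $\tilde F$ is locally a left translate of a homomorphism $\mu\,e_j\otimes\xi_i$.

By Vitali's theorem, there are finitely many disjoint closed balls in $B(x,(1-\theta)r)$, of total measure at least $(1-\varepsilon)|B|$, on each of which $\tilde F$ has this form. Let $Q$ be their union. Choose $\sigma\in(0,\theta r)$ smaller than their mutual distances.

By (K) and (F1), on each of these balls there is a $C\lambda$-Lipschitz $K$-affine map within $\lambda\sigma$ of $\tilde F$. Use these maps on $Q$, and $F$ on $\partial B$. Distinct balls are at least $\sigma$ apart, and $Q$ is at least $\theta r$ away from $\partial B$. So the resulting map is $C_1\lambda$-Lipschitz. ∎

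### 4.5. Proof of Proposition 4.1

*One filling step.* Given a hole $(\Omega,h,L)$, take $W,\tau,F$ from Lemma 4.2. Apply Lemma 4.3 and Vitali's theorem. We obtain disjoint closed balls $\overline B_n=\overline B(p_n,s_n)\subset W$ covering almost all of $\Omega$, together with:

* numbers $L_n=C_1C_0L\,\tau(p_n)\ge L$;
* finite unions $Q_n\subset B_n$ of disjoint closed balls;
* $L_n$-Lipschitz maps $h_n:\partial B_n\cup Q_n\to H$, equal to $F$ on $\partial B_n$ and $K$-affine on each ball of $Q_n$.

In Lemma 4.3 we may let $\varepsilon$ depend on the centre, and take the radius as small as we like. So we can require
$$L_n^2|B_n\setminus Q_n|\le\tfrac12L^2|B_n|, \tag{4.4}$$
$$\tfrac12\tau(p_n)\le\tau\le2\tau(p_n)\ \text{ on }\overline B_n,\qquad 8L_ns_n\le L\operatorname{dist}(\overline B_n,\partial\Omega). \tag{4.5}$$

Set $(f,\Lambda)=(h,L)$ on $\partial\Omega$, and $(f,\Lambda)=(h_n,L_n)$ on $\partial B_n\cup Q_n$. By Lemma 4.2(2) and (4.5), $f$ is controlled by $\Lambda$ on $\partial\Omega\cup\bigcup\partial B_n$. By gluing, this remains true after the sets $Q_n$ are added. Lemma 4.2(1) and (4.5) give
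$$\sum_{L_n>t}|B_n|\le CL^2|\Omega|t^{-2}. \tag{4.6}$$

The sets $\Omega_n=B_n\setminus Q_n$ satisfy $\partial B_n\subset\partial\Omega_n\subset\partial B_n\cup Q_n$. We call $(\Omega_n,h_n|_{\partial\Omega_n},L_n)$ the holes of the next generation.

*Iteration.* Start with $(f,\Lambda)=(h,L)$ on $Z$, and let $(\Omega,h|_{\partial\Omega},L)$ be generation $0$. Apply the filling step to all holes, one generation at a time. Let $D$ be the set on which $f$ is eventually defined. By gluing and induction, $f$ is controlled by $\Lambda$ on $D$.

By (4.4), the sum of $(L')^2|\Omega'|$ over the holes $(\Omega',h',L')$ of generation $k$ is at most $2^{-k}L^2|\Omega|$. Since $L'\ge L$, these holes have total measure at most $2^{-k}|\Omega|$. So the sets $Q_n$ of all generations cover almost all of $\Omega$, which proves (2). Summing (4.6) over all holes proves (1).

For (3), we claim that every hole $(\Omega,h,L)$ of the construction satisfies
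$$d(f(x),f(z))\le2C_0L\,d(x,z)\qquad(x\in D\cap\overline\Omega,\ z\in\partial\Omega).$$
We use induction on the number of steps, counted from this hole, needed to define $f(x)$. The case $x\in\partial\Omega$ is clear.

Otherwise $x\in\overline B_n$ for some $n$. Pick $z'\in\partial B_n$. The Lipschitz bound for $h_n$, or the induction hypothesis for $\Omega_n$, gives $d(f(x),f(z'))\le4C_0L_ns_n$. By Lemma 4.2(2) and (4.5),
$$d(f(x),f(z))\le4C_0L_ns_n+C_0L\big(d(x,z)+2s_n\big)\le\tfrac74C_0L\,d(x,z).$$
This proves the claim. For general $z\in Z$, cut a geodesic from $x$ to $z$ at a point of $\partial\Omega$. ∎

## 5. Continuous extensions

The map in Proposition 4.1 need not be continuous. We repair this by filling at finer and finer scales; compare the multiscale constructions of Wenger and Young [WY].

A *stage* is a quadruple $(Z,h,L,\rho)$, where $Z,h,L$ are as in Proposition 4.1 and every point of $G$ is within distance $\rho$ of $Z$. Let $\beta$ be the reciprocal of the step of $H$.

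**Lemma 5.1.** *For every stage, $h$ has an extension $\hat h:G\to H$ such that, for $x,x'\in G$ and $z\in Z$,*
$$d(\hat h(x),h(z))\le CL\,d(x,z), \tag{5.1}$$
$$d(\hat h(x),\hat h(x'))\le CL\big(d(x,x')+\rho^{1-\beta}d(x,x')^\beta\big). \tag{5.2}$$

*Proof.* Use the notation of §4.2 for $\Omega=G\setminus Z$. Put $\chi_i=\min\{1,\phi_i/r_i\}$. For $x\in\Omega$ define maps of $H$ by
$$T_{i,x}(y)=y\exp\big(\chi_i(x)\log(y^{-1}y_i)\big).$$
At most $N$ of these differ from the identity. At least one is constant, because some $\chi_i(x)$ equals $1$. So their composition, in increasing order of $i$, is a constant map. Let $\hat h(x)$ be its value.

Let $z\in\partial\Omega$ be nearest to $x$, and let $d(x,x')\le d_\Omega(x)/2$. At most $2N$ indices have $\chi_i(x)\ne0$ or $\chi_i(x')\ne0$. For these indices,
$$d(y_i,h(z))\le CL\,d_\Omega(x),\qquad |\chi_i(x)-\chi_i(x')|\le C\,d(x,x')/d_\Omega(x).$$

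The construction commutes with left translations and dilations of $H$. Translate $h(z)$ to the identity and dilate by $1/(L\,d_\Omega(x))$. In exponential coordinates, $\hat h(x)$ and $\hat h(x')$ then become values of one fixed polynomial map, whose arguments are the bounded quantities $\log y_i$ and $\chi_i(x)$ or $\chi_i(x')$. Using (F2) and scaling back,
$$d(\hat h(x),h(z))\le CL\,d_\Omega(x),\qquad d(\hat h(x),\hat h(x'))\le CL\,d_\Omega(x)^{1-\beta}d(x,x')^\beta .$$

The first bound gives (5.1). The second gives (5.2) when $d(x,x')\le d_\Omega(x)/2$. In all other cases, (5.2) follows from (5.1), with $z\in Z$ nearest to $x$. ∎

**Proposition 5.2.** *Let $Z,h,L$ be as in Proposition 4.1, and let $\omega(t)\to\infty$. Then $h$ has a continuous extension $\tilde f\in\bigcap_{p<2}W^{1,p}_{\rm loc}(G;H)$ such that $D\tilde f\in K$ a.e. off $Z$, and $|\{|D\tilde f|>t\}|\le\omega(t)t^{-2}$ for all large $t$.*

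*Proof.* We may assume that $\omega(t)\le\log t$ for large $t$. We construct stages $(Z_k,h_k,L_k,\rho_k)$, each extending the previous one, starting with the given data. Put $\Omega_k=G\setminus Z_k$ and $\mathcal E_k=L_k^2|\Omega_k|$.

Given stage $k$, let $f_k,\Lambda_k,D_k$ come from Proposition 4.1. Let $t_k\ge2L_k$ be a number to be chosen later; no constant below depends on it.

*First, keep a large good set.* Choose a compact set $A_k\subset\Omega_k\cap\{\Lambda_k\le t_k\}$, near each point of which $f_k$ is $K$-affine, such that
$$|\Omega_k\setminus A_k|\le C\mathcal E_kt_k^{-2}. \tag{5.3}$$
The map $f_k$ is $t_k$-Lipschitz on $Z_k\cup A_k$.

*Second, add a net.* Put $\rho'=L_k\rho_k/t_k$. Add points of $D_k$ to $Z_k\cup A_k$ one at a time, each at distance greater than $\rho'$ from the current set. The process stops because $\Omega_k$ is bounded. Since $D_k$ is dense, every point of $G$ is within $\rho'$ of the resulting closed set $Z'$.

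Proposition 4.1(3) gives
$$d(f_k(x),f_k(x'))\le CL_k\big(\rho_k+d(x,x')\big)\qquad(x,x'\in D_k).$$
Hence $f_k|_{Z'}$ is $Ct_k$-Lipschitz.

*Third, add a finer net.* Extend $f_k|_{Z'}$ by Lemma 5.1. Add finitely many points to $Z'$ in the same way as before, with spacing $\rho_{k+1}=\theta\rho'$, where $0<\theta<1$. Call the resulting set $Z_{k+1}$, and let $h_{k+1}$ be the restriction of the extension to it. The set $Z_{k+1}\setminus Z_k$ is a compact subset of $\Omega_k$, so $\Omega_{k+1}\neq\emptyset$.

By (5.2), $h_{k+1}$ is $L_{k+1}$-Lipschitz, where $L_{k+1}=C_2\theta^{\beta-1}t_k$ and $C_2\ge1$. Fix $\theta$ once and for all so that $C_2\theta^\beta\le\frac12$. Together with (5.3), this gives
$$t_k\le L_{k+1}\le Ct_k,\qquad L_{k+1}\rho_{k+1}\le\tfrac12L_k\rho_k,\qquad \mathcal E_{k+1}\le C\mathcal E_k. \tag{5.4}$$

*Uniform convergence.* Let $\hat h_k$ be the extension of $h_k$ given by Lemma 5.1. For $x\in G$, choose $x'\in Z'$ within $\rho'$ of $x$, and $z\in Z_k$ within $\rho_k$ of $x$. By (5.1) and Proposition 4.1(3),
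$$
\begin{aligned}
d(\hat h_{k+1}(x),\hat h_k(x))&\le d(\hat h_{k+1}(x),f_k(x'))+d(f_k(x'),h_k(z))+d(h_k(z),\hat h_k(x))\\
&\le C(L_{k+1}\rho'+L_k\rho_k)\le CL_k\rho_k .
\end{aligned}
$$
By (5.4), the continuous maps $\hat h_k$ converge uniformly. Their limit $\tilde f$ is continuous and equals $h_k$ on $Z_k$.

*Integrability.* On $D=Z_0\cup\bigcup A_k$, put $\Lambda=L_0$ on $Z_0$ and $\Lambda=\Lambda_k$ on $A_k$. Then $\tilde f$ is controlled by $\Lambda$ on $D$. Indeed, $\tilde f=f_k$ on $Z_k\cup A_k$, and $\Lambda_k$ takes its minimum value $L_k$ on $Z_k$.

If $L_k\le t<L_{k+1}$, then $\{\Lambda>t\}\subset\{\Lambda_k>t\}\cup\Omega_{k+1}$. By Proposition 4.1(1) and (5.4),
$$|\{\Lambda>t\}|\le(C\mathcal E_k+\mathcal E_{k+1})t^{-2}\le C_3^{k+1}\mathcal E_0\,t^{-2},$$
with $C_3\ge1$. Choose each $t_k$ so large that $\omega(t)\ge C_3^{k+2}\mathcal E_0$ for all $t\ge t_k$. Then $|\{\Lambda>t\}|\le\omega(t)t^{-2}$ for $t\ge L_1$. In particular, $\Lambda\in L^p_{\rm loc}$ for every $p<2$.

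Also $|\Omega_{k+1}|\le\omega(t_k)t_k^{-2}\to0$, and each set $Z_k\setminus D$ is finite. So $D$ has full measure. By §4.1, $\tilde f\in W^{1,p}_{\rm loc}$ for $p<2$, and $|D\tilde f|\le\Lambda$. Finally, by locality of the approximate differential, $D\tilde f=Df_k\in K$ a.e. on $A_k$. ∎

## 6. Proofs of Theorem C and Corollary D

*Proof of Theorem C.* Let $\Gamma\subset GL(V_G)$ be the group of graded automorphisms of $G$. It contains all nonzero scalars. Its closure $\overline\Gamma$ contains a rank-one map $e\otimes\xi$, and is invariant under left and right multiplication by $\Gamma$.

By irreducibility, $\Gamma e$ spans $V_G$ and $\xi\Gamma$ spans $V_G^*$. So there are bases $(e_j)$ and $(\xi_i)$ with $\mathbb R\,e_j\otimes\xi_i\subset\overline\Gamma$.

Let $K$ be the set of split automorphisms of $G\times G$. Its closure contains all the maps
$$\begin{pmatrix}A&0\\0&B\end{pmatrix},\qquad\begin{pmatrix}0&A\\B&0\end{pmatrix},\qquad A,B\in\overline\Gamma .$$
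Taking one of $A,B$ equal to zero shows that $K$ satisfies (K).

Choose a ball with $\overline B(z,2r)\subset U$. Let $h$ be the map $(x,y)\mapsto(y,x)$ on $\overline B(z,r)$, and the identity outside $B(z,2r)$. It is Lipschitz on the union of these two closed sets. Proposition 4.1, together with the Sobolev regularity in §4.1, gives $f$. Proposition 5.2 gives $\tilde f$. ∎

*Proof of Corollary D.* If $L^{2,\infty}(U)\subset\mathbb X$, the map in Theorem C(1) is a counterexample.

Conversely, let $f$ be a counterexample, and put $g=|Df|\in\mathbb X$. By Corollary B, $\mathcal T_U(g)>0$. So there is $c>0$ with $\int_{\{g>t\}}g\ge c/t$ for all large $t$.

Let $g^*$ be the decreasing rearrangement of $g$, and put $s=t^{-2}$. If $|\{g>t\}|\le s$, then $\int_0^sg^*\ge c\sqrt s$. Otherwise $\int_0^sg^*\ge ts=\sqrt s$. Hence, for some $c'>0$,
$$\int_0^sg^*\ge c'\sqrt s\qquad(0<s\le|U|).$$

Every $\varphi\in L^{2,\infty}(U)$ satisfies $\int_0^s\varphi^*\le C_\varphi\sqrt s$. A rearrangement-invariant Banach function space on a nonatomic finite measure space is closed under domination of these integrals [BS, Chapter 2, Theorem 4.6]. Therefore $\varphi\in\mathbb X$, and so $L^{2,\infty}(U)\subset\mathbb X$. ∎
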